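# A short proof of the Grimmett–Li theorem on planar site percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Li proved that $p_u(G_1)+p_c(G_2)=1$ for site percolation on every quasi-transitive matching pair in the Euclidean or hyperbolic plane. They also proved that a one-ended transitive planar graph satisfies $p_u+p_c=1$ exactly when it is a triangulation. We give a short, self-contained proof of both statements. It does not distinguish between amenable and non-amenable graphs. Its only probabilistic inputs are the Harris inequality, Kolmogorov's zero–one law and Russo's formula.

## 1. Introduction

### The theorem

Graphs are simple and locally finite. In site percolation with density $p$, vertices are independently open with probability $p$ and closed otherwise. The threshold $p_c$ is the infimum of the $p$ for which there is almost surely (a.s.) an infinite open cluster. The threshold $p_u$ is the infimum of the $p$ for which there is a.s. exactly one.

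A *mosaic* is an infinite, 2-connected, one-ended, quasi-transitive planar graph $M$, with vertex set $V$. As in [13], it comes with a fixed canonical embedding in the Euclidean or hyperbolic plane (see [13, §3.1] and [18, Theorem 8.25]). We identify either plane topologically with $\mathbb R^2$, and use only these features of the embedding:

- every compact set meets finitely many vertices and edges;
- every face is the inside of a cycle;
- automorphisms of $M$ permute the faces.

Partition the non-triangular faces into two classes $F_1,F_2$, and form $G_i$ from $M$ by adding all diagonals of the faces in $F_i$. We call $(G_1,G_2)$ a *matching pair* if both graphs are preserved by a group $\Gamma\le\operatorname{Aut}(M)$ with finitely many orbits on $V$. For example, a mosaic $G$ forms a matching pair with the graph $G_*$ obtained by adding all diagonals of all faces.

**Theorem 1** (Grimmett and Li [13, Theorem 1.1]).

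(a) *Every matching pair satisfies $p_u(G_1)+p_c(G_2)=1$.*

(b) *Every mosaic $G$ satisfies $p_u(G)+p_c(G)\ge 1$. If $G$ is transitive, equality holds if and only if $G$ is a triangulation.*

### Previous work

Sykes and Essam [21] predicted (a) for Euclidean lattices; see Kesten [15] for early rigorous results. The non-amenable bond analogue is due to Benjamini and Schramm [5] for transitive graphs, and is extended to quasi-transitive graphs in [18, Theorem 8.31].

The proof of (a) in [13] encodes the site model as a dependent bond model and then splits into two cases.

- The amenable case uses Burton–Keane uniqueness, a structure theorem for graphs of quadratic growth, Sheffield's non-coexistence theorem [20] in the form given in [7], and subcritical exponential decay.
- The non-amenable case uses a classification of the numbers of infinite primal and dual clusters [18, Theorem 8.30], which rests on mass transport, and the monotonicity of uniqueness in $p$.

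The strict inequality in (b) is imported from the 25-page companion paper [14], which combines the enhancement method with path surgery and hyperbolic geometry. Grimmett [12] builds on [14] to characterise strict inequality for quasi-transitive graphs.

Later work has relaxed the symmetry assumptions. Glazman, Harel and Zelesko [10] proved $p_u\ge 1/2$ for all infinite, locally finite planar graphs. Li proved $p_u+p_c\ge1$ for a class containing all properly embedded planar graphs [17], and $p_u(G)+p_c(G_*)=1$ for one-ended, properly embedded, semi-transitive graphs of minimum degree at least 7 [16]. I know of no proof of the whole of Theorem 1 other than [13] together with [14].

### What is new

The contribution is the proof, which replaces both cases of [13] and the appeal to [14]. It rests on two observations.

1. **One parity argument shows that a unique infinite open cluster excludes infinite closed clusters** (Proposition 3). We follow the scheme of Carstens [6], who builds on Gandolfi, Keane and Russo [9]: find two likely paths that pass on different sides of a large set, and join them using the Harris inequality. Carstens works on periodic lattices, assumes uniqueness for both colours, and needs a separate lemma to show that the likely side changes as the endpoints are translated. We instead move one endpoint once around the set. The two classes of paths are then exchanged automatically, so we need neither translations nor uniqueness of the closed cluster. This is why the argument also covers the hyperbolic plane.

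2. **In a triangulation without separating triangles, pivotality can be moved to any neighbouring vertex by a change within distance 3** (Lemma 7). Such local modification is the difficult step in the Aizenman–Grimmett enhancement method for sites [2, 4]. Here it needs no metric geometry.

Of the results listed above we keep only exponential decay, and the appendix includes its short known proof. For the Harris inequality and Russo's formula, see [11, Chapter 2].

## 2. Loops in a triangulation

Following [15], put a new vertex, called a *facial site*, in each non-triangular face of $M$, and join it to all vertices of that face. This gives a triangulation $T$ of the plane.

In Sections 3 and 4, the vertices of $V$ are independently open with probability $p$. Facial sites in $F_1$ are always open and those in $F_2$ are always closed. A facial site makes the same connections as the diagonals of its face. Hence two vertices of $V$ are joined by an open path in $T$ exactly when they are so joined in $G_1$, and the infinite open clusters of $T$ and $G_1$ correspond bijectively. The same holds for closed paths and clusters, with $G_2$ in place of $G_1$. We work in $T$ unless stated otherwise.

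Write $\partial S$ for the set of vertices outside $S$ that have a neighbour in $S$. A *ray* is an infinite self-avoiding path with a first vertex. A *loop* is a walk that ends where it starts. A walk is open (or closed) if all its vertices are.

A loop *surrounds* a non-empty connected vertex set $B$ if it avoids $B$ and has odd winding number about one, and hence every, vertex of $B$. Rays leave every compact set, and winding numbers vanish far away. Therefore:

$$\text{A ray starting in }B\text{ shares a vertex with every loop surrounding }B.\tag{1}$$

The following lemma is standard.

**Lemma 2.** *If a configuration on $T$ has no infinite closed cluster, then every finite non-empty connected set $B$ is surrounded by an open loop. The same holds with open and closed interchanged.*

*Proof.* Let $S$ be the union of $B$ and the closed clusters that meet $B\cup\partial B$. Then $S$ is finite and all vertices of $\partial S$ are open.

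Call an edge *cut* if exactly one of its ends lies in $S$. Every face has zero or two cut edges. In each face with two, join their midpoints by an arc. These arcs form finitely many disjoint Jordan curves. A ray from a vertex $b\in B$ uses an odd number of cut edges, so it crosses one of the curves an odd number of times. That curve has $b$ inside it.

Slide each midpoint on this curve along its edge to the end in $\partial S$, deforming each arc within its face to an edge or a single vertex. The deformation avoids $b$, so it produces a loop in $\partial S$ with winding number $\pm1$ about $b$. ∎

## 3. Uniqueness excludes closed percolation

**Proposition 3.** *Let $0<p<1$. If there is a.s. exactly one infinite open cluster, then there is a.s. no infinite closed cluster.*

*Proof.* Let $I$ be the infinite open cluster. Each $x\in V$ lies in $I$ with positive probability, by the Harris inequality. Quasi-transitivity then gives
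$$\theta:=\inf_{x\in V}\mathbb P(x\in I)>0.$$
Put $c=\theta^2/8$, and fix a finite non-empty connected set $B\subset V$. We show that an open loop surrounds $B$ with probability at least $c^2$.

*Step 1: distant vertices are joined outside $B$.* The event that all of $B$ is closed has positive probability and is independent of the states outside $B$. So the open vertices outside $B$ a.s. form exactly one infinite cluster, which we call $I_B$. The set $I\setminus I_B$ is finite, since it consists of vertices of $B$ and finitely many finite clusters adjacent to $B$.

Choose a deterministic finite connected set $W\supset B$ that contains $I\setminus I_B$ with probability at least $1-\theta/2$. Then
$$\mathbb P(x\in I_B)\ge\theta/2\qquad\text{for all }x\in V\setminus W.$$
Call a walk *good* if it is open and avoids $B$. By the Harris inequality, any two vertices of $V\setminus W$ both lie in $I_B$ with probability at least $\theta^2/4=2c$. In that case a good walk joins them.

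*Step 2: move one endpoint around $B$.* Apply Lemma 2 to $W$ and the configuration whose open set is exactly $V$. This gives a deterministic loop $x_0,x_1,\dots,x_n=x_0$ in $V\setminus W$ that surrounds $B$.

For $0\le i\le n$, a good walk from $x_0$ to $x_i$ can be completed to a loop by appending $x_i,x_{i-1},\dots,x_0$. Let $E_i$ be the event that some such completed loop has even winding number about $B$. Let $O_i$ be the event that some such loop has odd winding number. Both events are increasing, and Step 1 gives
$$\max\{\mathbb P(E_i),\mathbb P(O_i)\}\ge c\qquad(0\le i\le n).$$

If $x_0$ is open, the walk of length zero witnesses both $E_0$ and $O_n$. So each of these two events has probability at least $\theta\ge c$. Let $j\ge1$ be least with $\mathbb P(O_j)\ge c$. Then $\mathbb P(E_{j-1})\ge c$, and the Harris inequality gives
$$\mathbb P(E_{j-1}\cap O_j)\ge c^2.$$

On this event, follow the even walk from $x_0$ to $x_{j-1}$, cross the edge $x_{j-1}x_j$, and return to $x_0$ along the odd walk. This is a good loop. Its winding number is the difference of those of the two completed loops, so it is odd. The loop therefore surrounds $B$.

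By (1), $B$ meets an infinite closed cluster with probability at most $1-c^2$. The constant $c$ does not depend on $B$. Letting $B\uparrow V$, an infinite closed cluster exists with probability at most $1-c^2$. By the zero–one law, this probability is zero. ∎

## 4. Proof of Theorem 1(a)

Let $d$ be the graph distance in $M$. The next lemma is the classical exponential decay of subcritical percolation [1, 3, 19]. It is proved in the appendix.

**Lemma 4.** *If $q<p_c(G_2)$, there is $L<\infty$ such that site percolation on $G_2$ with density $q$ satisfies*
$$\mathbb P_q(x\leftrightarrow y)\le 2^{-\lfloor d(x,y)/L\rfloor}\qquad(x,y\in V).$$

**Proposition 5.** *If $1-p<p_c(G_2)$, there is a.s. exactly one infinite open cluster.*

*Proof.* There is a.s. no infinite closed cluster. By Lemma 2 and (1), any two infinite open clusters then meet a common open loop, so they coincide.

For existence, take a doubly infinite geodesic $(y_i)_{i\in\mathbb Z}$ of $M$. To obtain one, move the midpoints of longer and longer geodesics into a fixed finite set by automorphisms, and take a subsequential limit.

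If there is no infinite open cluster, then for every $n$ a loop of closed vertices surrounds $\{y_{-n},\dots,y_n\}$. By (1), it visits $y_{-i}$ and $y_j$ for some $i,j>n$. Lemma 4, applied to the closed vertices, gives
$$\mathbb P(\text{no infinite open cluster})\le\sum_{i,j>n}2^{-\lfloor (i+j)/L\rfloor},$$
and the right side tends to $0$ as $n\to\infty$. ∎

Proposition 5 gives $p_u(G_1)\le1-p_c(G_2)$. Conversely, if there is a.s. exactly one infinite open cluster at density $p$, then $1-p\le p_c(G_2)$. This follows from Proposition 3 when $p<1$ and is trivial when $p=1$. Hence $p_u(G_1)\ge1-p_c(G_2)$, which proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Apply (a) to $(G,G_*)$. Since $G$ is a subgraph of $G_*$,
$$p_u(G)+p_c(G)=1+p_c(G)-p_c(G_*)\ge1.\tag{2}$$
If $G$ is a triangulation, then $G_*=G$ and equality holds.

For the rest of this section, let $M=G$ be transitive and not a triangulation. Then $T$ has bounded degree, and every vertex of $V$ is adjacent to a facial site. We must show that the inequality in (2) is strict.

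### The local structure of $T$

**Lemma 6.** *Every triangle of $T$ bounds a face.*

*Proof.* In this proof, $\partial$ refers to $G$. Call a finite non-empty set $X\subset V$ a *pocket* if $\partial X$ is a clique of $G$.

A triangle of $T$ that does not bound a face has a vertex inside it. It then has a vertex of $V$ inside it, because a facial site has at least four neighbours. The vertices of $V$ inside the triangle form a pocket. So it suffices to show that there are no pockets.

Up to automorphism, $G$ has finitely many cliques, and deleting one leaves finitely many components. Hence pockets have bounded size. Suppose $X$ is a largest one. By transitivity, some automorphic image $X'$ of $X$ contains a vertex of $\partial X$. As $\partial X$ is a clique, $\partial X\subset X'\cup\partial X'$. Thus $\partial(X\cup X')\subset\partial X'$, and $X\cup X'$ is a larger pocket, a contradiction. ∎

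The neighbours of a vertex $z$ of $T$, in cyclic order, form a cycle called the *link* of $z$. Let $Z$ be the set of vertices at distance exactly 2 from $z$ in $T$. Lemma 6 has two consequences.

**(L1)** *Every link is chordless and has length at least 4.*

Indeed, a chord $ab$ would give a triangle $zab$ that does not bound a face. A link of length 3 would be a triangle with $z$ inside it.

**(L2)** *The set $Z$ is connected, and every neighbour of $z$ has a neighbour in $Z$.*

To see this, let $y^-,y,y^+$ be consecutive on the link of $z$. Delete the consecutive vertices $y^-,z,y^+$ from the link of $y$. By (L1), what remains is a non-empty path $Z_y\subset Z$. These paths cover $Z$. Moreover, $Z_y$ and $Z_{y^+}$ share the third vertex of the face lying across the edge $yy^+$ from $z$.

### Moving a pivotal vertex

From now on, every vertex of $T$, including each facial site, may be either open or closed. Fix a facial site $o$, and let $A$ be the event that an open ray starts at $o$. A vertex is *pivotal* if $A$ holds when that vertex is made open and fails when it is made closed.

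**Lemma 7.** *Let $z\ne o$, let $w$ be a neighbour of $z$, and let $D$ be the ball of radius 3 about $z$ in $T$. If $z$ is pivotal in a configuration, then the configuration can be changed within $D$ so that $w$ is pivotal.*

*Proof.* Open $z$. Then close vertices of $D$, one at a time, for as long as this is possible without destroying $A$. Now every open vertex of $D$ is pivotal, and $z$ is still open.

Let $P$ be a chordless open ray from $o$, for instance a geodesic ray in the open cluster of $o$. It contains every open vertex of $D$. Let $u$ and $v$ be the vertices just before and just after $z$ on $P$. Since $P$ is chordless, they are the only open neighbours of $z$. If $w\in\{u,v\}$, we are done. Otherwise, write the arc of the link of $z$ that runs from $u$ to $v$ through $w$ as
$$u=w_0,w_1,\dots,w_k=v,\qquad w=w_m,\quad 0<m<k.$$

Close $z$, so that the open cluster of $o$ becomes finite. Colour this cluster *red* and all other open vertices *blue*. The part of $P$ before $z$ is red and the part after $z$ is blue.

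We will change states within $D$, leaving $w$ open and uncoloured and colouring every other newly opened vertex, so that

> (∗) $A$ holds, and no red vertex is adjacent to a blue vertex.

This makes $w$ pivotal: the red set is finite and contains $o$, and an open ray can leave it only through $w$.

*Case 1: no $w_i$ with $m<i<k$ has a red neighbour, and no $w_i$ with $0<i<m$ has a blue neighbour.* Open $w_1,\dots,w_{k-1}$. Colour those before $w$ red and those after $w$ blue. The arc reconnects $P$, and it is chordless by (L1). So (∗) holds.

*Case 2: some $w_i$ with $m<i<k$ has a red neighbour $r$.* By (L1), $r\ne u$. Hence $r$ lies in $Z$ and comes before $u$ on $P$. Let $K$ be the cycle that follows $P$ from $r$ to $z$ and returns to $r$ through $w_i$.

The edges $zu,zw,zw_i,zv$ occur in this cyclic order around $z$, and $K$ uses the first and third. Neither $w$ nor $v$ lies on $K$, so they lie on opposite sides of it. The part of $P$ after $z$ avoids $K$, so all blue vertices of $D$ lie on the side of $v$.

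By (L2), there is a path from $w$ to $r$ within $\{w\}\cup Z$. Let $r'$ be its first open vertex, and let $Q$ be its initial segment up to but excluding $r'$. The only closed vertices of $K$ are $z$ and $w_i$, so $Q$ avoids $K$ and lies on the side of $w$. All neighbours of $Q$ lie in $D$, so $Q$ has no blue neighbour. In particular $r'$ is red. Since $r'\in Z$, it comes before $u$ on $P$.

Now close $u$, and open $z$ and $Q$. Colour $z$ blue and $Q\setminus\{w\}$ red. There is an open ray that follows $P$ to $r'$, then $Q$ backwards to $w$, and then $P$ from $z$ onwards. The only open neighbours of $z$ are $v$ and $w$, and the new red vertices have no blue neighbour. So (∗) holds.

*Case 3: some $w_i$ with $0<i<m$ has a blue neighbour.* The construction in Case 2 did not use which part of $P$ is finite. Repeat it, interchanging red with blue, $u$ with $v$, and the two directions along $P$. It gives a path $Q\subset\{w\}\cup Z$ of closed vertices that starts at $w$, has no red neighbour, and ends next to a vertex $r'$ coming after $v$ on $P$.

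Close $v$, and open $z$ and $Q$. Colour $z$ red and $Q\setminus\{w\}$ blue. There is an open ray that follows $P$ to $z$, then $Q$, and then $P$ from $r'$ onwards. Again (∗) holds. ∎

### Trading density

If $p_c(G)=1$, then $p_u(G)+p_c(G)=2$ and we are done. So assume $p_c:=p_c(G)<1$. We also have $p_c>0$, since $G$ has bounded degree.

Choose $\eta\in(0,1/3)$ with $2\eta<p_c<1-2\eta$. Let $N$ bound the number of vertices in a ball of radius 3 in $T$, and put
$$C=\eta^{-N},\qquad \delta=\frac1{6CN}<\eta.$$

Consider any product measure on the vertices of $T$ with all densities in $[\eta,1-\eta]$. Given the states outside a ball of radius 3, each assignment of states inside it has probability at least $1/C$. So Lemma 7 gives
$$\mathbb P(z\text{ is pivotal})\le C\,\mathbb P(w\text{ is pivotal})\qquad\text{for }z\in V\text{ and }w\text{ adjacent to }z.\tag{3}$$

Start with density $p_c+\delta$ on $V$ and density $1/3$ at the facial sites. Since $G$ percolates at this density, $A$ has some probability $a>0$.

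Treat the vertices $z\in V$ one at a time, in order of distance from $o$. Lower the density at $z$ continuously to $p_c-\delta$, while raising the density at one adjacent facial site $C$ times as fast. Each facial site is used at most $N$ times, so its density never exceeds $1/3+2\delta CN=2/3$. Thus (3) applies throughout. The probability of $A$ is affine in each single density, with slope equal to the probability that the corresponding vertex is pivotal. By (3), $\mathbb P(A)$ never decreases.

For each $n$, after finitely many steps all vertices of $V$ within distance $n$ of $o$ have density $p_c-\delta$. Hence, with density $p_c-\delta$ on $V$ and all facial sites open, an open path joins $o$ to distance $n$ with probability at least $a$. Letting $n\to\infty$ gives
$$p_c(G_*)\le p_c(G)-\delta.$$
So the inequality in (2) is strict. This completes the proof of Theorem 1. ∎

## Appendix. Proof of Lemma 4

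This is the argument of Duminil-Copin and Tassion [8], written for sites. Paths and boundaries refer to $G_2$.

For a finite set $S\ni x$, let $C_S$ be the open cluster of $x$ within $S$, taken to be empty if $x$ is closed. Put
$$\varphi_t(x,S)=\mathbb E_t\,|\partial C_S\setminus S|.$$
This is non-decreasing in the density $t$.

*Step 1: every $x$ lies in a finite set $S$ with $\varphi_q(x,S)\le1/2$.* Suppose this fails for some $x$, and fix a finite set $\Lambda\ni x$. An *escape* is a path that ends outside $\Lambda$ and has all its interior vertices open. Let $U$ be the set of vertices of $\Lambda$ from which no escape starts, and let $f(t)=\mathbb P_t(x\notin U)$.

For $S\subset\Lambda$, the event $\{U=S\}$ says that $\partial S$ consists of closed vertices of $\Lambda$, and that every vertex of $\Lambda\setminus S$ has an escape avoiding $S$. It is therefore independent of the states in $S$. If it occurs and $x\in S$, then every vertex of $\partial C_S\setminus S$ is pivotal for the increasing event $\{x\notin U\}$. By Russo's formula, for $q<t<1$,
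$$f'(t)\ge\sum_{S:\,x\in S\subset\Lambda}\mathbb P_t(U=S)\,\varphi_t(x,S)\ge\tfrac12\bigl(1-f(t)\bigr).$$
Hence $f(t)\ge1-e^{-(t-q)/2}$, uniformly in $\Lambda$. Letting $\Lambda\uparrow V$, for every $t>q$ some neighbour of $x$ lies in an infinite open cluster with positive probability. This contradicts $q<p_c(G_2)$.

*Step 2: iteration.* Since $\Gamma$ has finitely many orbits, we can choose $L$ and sets $S_x$ as in Step 1 such that $d(x,v)<L$ for all $x\in V$ and $v\in S_x\cup\partial S_x$. Put
$$a_k=\sup\{\mathbb P_q(x\leftrightarrow y):d(x,y)\ge kL\}.$$

Let $k\ge1$, $d(x,y)\ge kL$ and $S=S_x$. After its last visit to $C_S$, an open path from $x$ to $y$ steps to some $v\in\partial C_S\setminus S$ and continues to $y$ outside $C_S$. Given $C_S$, each vertex outside $C_S$ is either known to be closed or retains its independent law. For each $v$, such a continuation therefore has conditional probability at most $\mathbb P_q(v\leftrightarrow y)\le a_{k-1}$. Summing over $v$ and taking expectations gives $a_k\le a_{k-1}/2$. Hence $a_k\le2^{-k}$. ∎
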